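# Lawvere's generator suffices for varieties of ordered algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known characterizations of varieties of ordered algebras concern order-enriched categories with some weighted limits, and require a generator that is projective with respect to coinserters. We show that no limits are needed and that ordinary regular projectivity, as in Lawvere's theorem, is enough. The enrichment can then be removed altogether: we characterize the ordinary categories equivalent to varieties of ordered algebras, and determine when two such varieties are equivalent as ordinary categories. The key fact is that in a regular order-enriched category the surjections are exactly the pullbacks of regular epimorphisms.

## 1. Introduction

### Terminology

Categories are locally small, and sets are regarded as discrete posets. We write $\mathbf 2$ for the two-element chain. For a poset $P$, we write $|P|$ for its underlying set and $P^{\le}$ for the *set* of pairs $x\le y$.

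An *ordered algebra* is a poset, possibly empty, with monotone finitary operations. Homomorphisms are monotone, and subalgebras carry the induced order. A *variety* is a class of ordered algebras defined by inequations between terms. A *prevariety* is a class closed under isomorphic copies, products and subalgebras.

In an order-enriched category $\mathcal K$ we use the following notions.

- A morphism $c$ is *order-epic* if $gc\le g'c$ implies $g\le g'$. A *coinserter* of $u,v$ is an order-epic $c$ with $cu\le cv$ through which every $g$ with $gu\le gv$ factors.
- Copowers and coequalizers are conical: their universal properties are isomorphisms of posets.
- A pair $u,v$ is *reflexive* if it has a common section, and *symmetric* if $us=v$ and $vs=u$ for some $s$. For a symmetric pair, coinserter and coequalizer are the same thing.
- A *subcongruence* on $X$ is a pair $R\rightrightarrows X$ such that, for each $S$, the map $\mathcal K(S,R)\to\mathcal K(S,X)^2$ is an order-embedding whose image is transitive and contains $\le$. It is *effective* if it is the *subkernel pair* of some $f$, meaning that these images are $\{(x,y):fx\le fy\}$.
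- An object $G$ is *abstractly finite* if its copowers $M\cdot G$ exist and every $G\to M\cdot G$ factors through a finite subcopower.
- $G$ is a *regular projective* if $\mathcal K(G,-)$ takes regular epimorphisms (coequalizers) to surjective maps. It suffices that this hold in the underlying ordinary category.

### Previous results

Lawvere's theorem [L], in the form of [A, Theorem 1.3], says that classical varieties are the exact categories with an abstractly finite, regularly projective strong generator. The ordered analogues are as follows.

1. Kurz and Velebil [KV] characterize varieties among exact, hence finitely complete, order-enriched categories. Their generator is projective with respect to all surjections.
2. Adámek and Rosický [AR, Theorem 4.8] assume reflexive coinserters and an abstractly finite subregular generator whose hom-functor preserves all reflexive coinserters. Their proof also assumes subkernel pairs.
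3. Adámek [A, Theorem 1.6] corrects and sharpens this. He assumes subkernel pairs, reflexive coinserters, effectivity of all subcongruences, and an abstractly finite strong generator that is projective with respect to all reflexive coinserters.

The more recent monadicity criteria of Marquès and Reggio [MR] and Aravantinos-Sotiropoulos [AS2] again concern exact enriched categories and projectivity with respect to all surjections.

### New results

Let $G$ be an object of an order-enriched category $\mathcal K$, and put $U=\mathcal K(G,-):\mathcal K\to\mathbf{Pos}$. Consider the following hypotheses (H).

- **(H1)** $G$ is abstractly finite.
- **(H2)** $G$ is a strong generator, that is, $U$ reflects isomorphisms.
- **(H3)** Every reflexive pair $N\cdot G\rightrightarrows M\cdot G$ has a coinserter.

In particular, for each poset $P$ the projections $\pi_0,\pi_1:P^{\le}\to|P|$ give a coinserter

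$$P^{\le}\cdot G\rightrightarrows |P|\cdot G\longrightarrow P\otimes G. \tag{$*_P$}$$

Let $\Omega=\omega\times\mathbf 2$ be the disjoint union of countably many two-element chains.

**Theorem 1.** *Every variety satisfies (H), with $G$ free on one generator. Conversely, under (H) the following are equivalent.*

- **(a)** *There is an enriched equivalence of $\mathcal K$ with a variety, taking $G$ to the free algebra on one generator.*
- **(b)** *$G$ is a regular projective, and subcongruences on copowers of $G$ are effective.*
- **(c)** *$U$ preserves the coinserters in (H3).*
- **(d)** *$U$ preserves the existing coequalizers of reflexive symmetric pairs, and the single coinserter $(*_\Omega)$.*

*Under (H), regular projectivity of $G$ alone is equivalent to (a) with "prevariety" in place of "variety".*

Theorem 1 assumes no limits. It contains the theorem of [AR], whose hypotheses give (H), (c) and (d). Part (d) reduces their condition to one about coequalizers, as in the classical work of Pedicchio and Wood [PW], plus one coinserter.

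It also contains the theorem of [A], because a coequalizer that has a subkernel pair is the coinserter of that reflexive pair. Part (b) asks for projectivity with respect to a smaller class of morphisms: already $|\mathbf 2|\to\mathbf 2$ is a reflexive coinserter but not a coequalizer. Corollary 7 makes the same improvement for exact categories.

The next theorem needs no enrichment. An *interval* in an ordinary category $\mathcal K$ is a jointly epic pair $i_0,i_1:G\to I$ such that, for every $X$, the relation $\{(hi_0,hi_1)\mid h:I\to X\}$ is a partial order on $\mathcal K(G,X)$. Denote this poset by $UX$. A relation on $UX$ is *represented* if it is the image of an order-embedding $UR\to UX\times UX$ induced by a pair $R\rightrightarrows X$. The *subkernel* of $f:X\to Y$ is $\{(x,y)\in UX\times UX:fx\le fy\}$.

**Theorem 2.** *An ordinary category is equivalent to a variety of ordered algebras iff it has reflexive coequalizers and an interval $G\rightrightarrows I$ such that:*

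- **(O1)** *$I$ has copowers, and $\mathcal K(I,-):\mathcal K\to\mathbf{Set}$ reflects isomorphisms;*
- **(O2)** *$G$ is an abstractly finite regular projective;*
- **(O3)** *for every $X$, the subkernels of morphisms out of $X$ are exactly the represented transitive relations containing the order of $UX$.*

The main new ingredient in both theorems is the following. Regular order-enriched categories are recalled in §3; they include $\mathbf{Pos}$ and all prevarieties.

**Theorem 3.** *Let $\mathcal C$ be a regular order-enriched category.*

1. *A morphism is a surjection iff it is a pullback of a regular epimorphism.*
2. *If a locally monotone functor $T:\mathcal C\to\mathbf{Pos}$ takes regular epimorphisms to surjective maps, then it takes all surjections to surjective maps.*

*In particular, regular projectives are projective with respect to all surjections.*

Finally, we determine what the ordinary category remembers. Regard all term operations of a variety $\mathcal W$ as basic. A *reordering* of $\mathcal W$ is a variety $\mathcal W'$ of this signature admitting mutually inverse bijections $\mathcal W\rightleftarrows\mathcal W'$ of the following kind. Each keeps the underlying set and the operations, and defines the new order from the old by a fixed finite conjunction of inequations $s(x,y)\le t(x,y)$.

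**Theorem 4.** *Two varieties $\mathcal V,\mathcal W$ are equivalent as ordinary categories iff $\mathcal V$ is equivalent, as an enriched category, to a reordering of $\mathcal W$. Every ordinary equivalence preserves surjective homomorphisms and order-embeddings, and induces an isomorphism of the lattices of subvarieties.*

This reduces ordinary equivalence to enriched Morita equivalence, which is studied in [DV]. Section 9 shows that several natural strengthenings of our results are false. In particular, no finite poset can replace $\Omega$.

## 2. Standard facts

We use the following elementary facts about ordered algebras; see [B, KV].

A prevariety has coproducts, coequalizers and coinserters. It has a free algebra $FP$ on each poset $P$, generated by the image of $P$. Its regular epimorphisms are surjective. Hence $G=F1$ satisfies (H) and is a regular projective. In a variety, directed colimits are computed in $\mathbf{Pos}$.

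A *precongruence* on an algebra $A$ is a transitive subalgebra $\Theta\subseteq A\times A$ containing the order. The poset reflection $A/\Theta$ of $(A,\Theta)$ is an algebra in every variety containing $A$, and $A\to A/\Theta$ has subkernel $\Theta$. The subcongruences in a prevariety are, up to isomorphism, the precongruences. In a variety they are therefore effective.

Let $u,v:B\to A$ be a reflexive pair of homomorphisms and put $\rho=\{(ub,vb):b\in B\}$. This is a reflexive subalgebra of $A\times A$. Changing one argument of an operation at a time shows that the transitive closures of

$$\rho\cup{\le}\qquad\text{and}\qquad\rho\cup\rho^{-1}\cup{\le} \tag{1}$$

are precongruences. The corresponding quotients are the coinserter and the coequalizer of $u,v$, both as algebras and as posets. So the forgetful functor of a variety preserves reflexive coinserters and reflexive coequalizers.

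These facts prove all the necessity statements in Theorem 1.

## 3. Proof of Theorem 3

A morphism $m$ is an *embedding* if $mx\le my$ implies $x\le y$. A *surjection* is a morphism that factors through no noninvertible embedding into its codomain. An order-enriched category is *regular* if it has finite weighted limits, every morphism is a surjection followed by an embedding, and surjections are stable under pullback. It is *exact* if, in addition, subcongruences are effective.

We use one known fact: in a regular order-enriched category, every surjection is the coinserter of its subkernel pair [AS1, Proposition 2.16]. In particular, surjections are order-epic.

**Proof of part 1.** Suppose an ordinary coequalizer $c$ factors as $mq$ with $m$ an embedding. Since $m$ is monic, $q$ coequalizes the same pair, so $q=rc$ for some $r$. Then $mr=\mathrm{id}$, so $m$ is invertible. Thus ordinary regular epimorphisms are surjections, and so are their pullbacks. In particular, ordinary coequalizers in $\mathcal C$ are conical.

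Conversely, let $e:B\to C$ be a surjection. Form the finite weighted limits

$$C^{\mathbf 2}=\{(x,y)\in C\times C:x\le y\},\qquad D=\{(x,b,y)\in C\times B\times C:x\le eb\le y\},$$

and define $p:D\to C^{\mathbf 2}$ by $p(x,b,y)=(x,y)$. By antisymmetry, the pullback of $p$ along the diagonal $\delta:C\to C^{\mathbf 2}$ is $e$. We show that $p$ is the coequalizer of its kernel pair.

The pullback of $e$ along the first projection $C^{\mathbf 2}\to C$ is a surjection that factors through $p$. So $p$ is a surjection, and hence the coinserter of its subkernel pair.

Let $g:D\to Z$ coequalize the kernel pair of $p$. To see that $g$ factors through $p$, it suffices to prove $gd\le gd'$ for all morphisms

$$d=(x,a,y),\quad d'=(x',a',y'):S\to D\qquad\text{with } x\le x',\ y\le y'.$$

Pullbacks of $e$ are order-epic. After precomposing with two of them, we may assume that $x=eb$ and $y'=eb'$ for some $b,b':S\to B$. All the following triples then factor through $D$, and

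$$g(x,a,y)=g(x,b,y)\le g(x,b,y')=g(x,b',y')\le g(x',b',y')=g(x',a',y').$$

This proves part 1.

**Proof of part 2.** Keep this notation. Let $m:D\to B$ and $q_0,q_1:C^{\mathbf 2}\to C$ be the projections, so that $q_0p\le em\le q_1p$. Given $t\in TC$, use surjectivity of $Tp$ to choose $w\in TD$ with $Tp(w)=T\delta(t)$. Then

$$t=T(q_0p)(w)\le Te\,(Tm(w))\le T(q_1p)(w)=t.$$

So $Te$ is surjective. The last assertion of the theorem is the case of a hom-functor. ∎

## 4. Representation as a prevariety

The next argument follows the pattern of the Beck–Linton monadicity theorems.

Let $\mathcal K$ be an ordinary category, and let $U:\mathcal K\to\mathbf{Pos}$ have an ordinary left adjoint $F$, with unit $\eta$ and counit $\varepsilon$. Put $T=UF$. Write $h^\sharp:FP\to X$ for the transpose of $h:P\to UX$, and $k_P:|P|\to P$ for the identity map. Define a signature $\Sigma$ and operations on each $UX$ by

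$$\Sigma_n=|Tn|,\qquad \sigma(x)=Ux^\sharp(\sigma)\quad(\sigma\in\Sigma_n,\ x:n\to UX). \tag{2}$$

**Proposition 5.** *Suppose that:*

- **(R1)** *$U$ reflects isomorphisms and $T$ is locally monotone;*
- **(R2)** *for each set $M$, every element of $TM$ comes from $TM_0$ for some finite $M_0\subseteq M$;*
- **(R3)** *$Tk_P$ is surjective for every poset $P$;*
- **(R4)** *for each set $S$ and poset $P$, every pair $FS\rightrightarrows FP$ has a coequalizer $c$ with $Uc$ surjective.*

*Then (2) lifts $U$ to an ordinary equivalence $E$ from $\mathcal K$ to a prevariety of ordered $\Sigma$-algebras. Moreover, each $\varepsilon_X$ is the coequalizer of a pair as in (R4).*

**Proof.** We have $\sigma(x)=U\varepsilon_X(Tx(\sigma))$, so the operations are monotone by (R1). Each $Uf$ is a homomorphism because $(Uf\circ x)^\sharp=fx^\sharp$. This defines a functor $E$ into the category of all ordered $\Sigma$-algebras.

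By (R2) and (R3), every element of $TP$ has the form $Tj(\sigma)=\sigma(\eta_Pj)$ for some $j:n\to P$. So $EFP$ is generated by the image of $\eta_P$.

We construct a left adjoint to $E$. Let $A$ be an ordered $\Sigma$-algebra with underlying poset $P$. Let $S$ be the set of all pairs $(\sigma,a)$ with $\sigma\in\Sigma_n$ and $a\in A^n$ for some $n$. Define $u,v:S\to TP$ by

$$u(\sigma,a)=\sigma(\eta_Pa),\qquad v(\sigma,a)=\eta_P(\sigma_A(a)),$$

and let $c:FP\to LA$ be the coequalizer of $u^\sharp,v^\sharp$. A monotone map $h:P\to UX$ is a homomorphism $A\to EX$ iff $h^\sharp u^\sharp=h^\sharp v^\sharp$. Hence

$$\lambda_A=Uc\circ\eta_P:A\to ELA$$

is a universal homomorphism, and $L\dashv E$.

The image of $\lambda_A$ is a subalgebra containing the images of the generators of $EFP$. Since $Uc$ is surjective, $\lambda_A$ is surjective.

Let $\xi$ be the counit of $L\dashv E$. We have $E\xi_X\circ\lambda_{EX}=\mathrm{id}$ with $\lambda_{EX}$ surjective, so $E\xi_X$ is invertible. By (R1), $\xi_X$ is invertible. Thus $E$ is full and faithful. For $A=EX$, the same identity gives $\varepsilon_X=\xi_Xc$, which proves the last assertion.

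Finally, let $A$ be a subalgebra of a product $\prod_i EX_i$. All projections $A\to EX_i$ factor through $\lambda_A$, so $\lambda_A$ reflects the order. Being surjective, it is an isomorphism. Hence the algebras isomorphic to some $EX$ form a prevariety. ∎

## 5. When a prevariety is a variety

**Lemma 6.** *Let $\mathcal P$ be a prevariety with free-algebra functor $F$. Each of the following implies that $\mathcal P$ is a variety.*

1. *For each set $M$, every precongruence on $FM$ is the subkernel of a morphism of $\mathcal P$.*
2. *The forgetful functor preserves coinserters of reflexive pairs $FN\rightrightarrows FM$, for all sets $M,N$.*
3. *The forgetful functor preserves coequalizers of reflexive symmetric pairs, and the coinserter $F(\Omega^{\le})\rightrightarrows F|\Omega|\to F\Omega$.*

**Proof.** Let $A$ satisfy all inequations valid in $\mathcal P$. We must show that $A\in\mathcal P$. We may assume $A$ nonempty, since an empty algebra is a subalgebra of the one-element algebra.

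As in the proof of Birkhoff's theorem, every map $h:M\to A$ from a set extends to a homomorphism $FM\to A$. Indeed, if terms $s,t$ over $M$ satisfy $s\le t$ in $FM$, then this inequation is valid in $\mathcal P$, so $s(h)\le t(h)$.

*Case 1.* Choose a surjective homomorphism $e:FM\to A$. Its subkernel is also the subkernel of some $f:FM\to B$ in $\mathcal P$. So $A$ is isomorphic to the image of $f$, a subalgebra of $B$.

*Case 2.* Let $\Theta$ be a precongruence on $FM$. Its projections extend to $u,v:F|\Theta|\to FM$, and the image of $(u,v)$ is $\Theta$. Sending each generator $x$ of $FM$ to the generator $(x,x)$ gives a common section. The coinserter of $u,v$ in $\mathbf{Pos}$ has subkernel $\Theta$, and by hypothesis so does the coinserter in $\mathcal P$. Now apply Case 1.

*Case 3.* Let $g:\Omega\to A$ be monotone, and extend it to $\bar g:F|\Omega|\to A$. The inequality $\bar g\circ F\pi_0\le\bar g\circ F\pi_1$ holds on generators, hence everywhere. By hypothesis, $\bar g$ factors through $F|\Omega|\to F\Omega$ by a monotone map. Thus, for terms $s,t$ over $|\Omega|$,

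$$s\le t\text{ in }F\Omega\quad\Longrightarrow\quad s(g)\le t(g)\text{ for every monotone }g:\Omega\to A. \tag{3}$$

Put $M=A^{\le}$ and define $h:M\times\mathbf 2\to A$ by $h((a_0,a_1),i)=a_i$. Suppose that $s\le t$ in $F(M\times\mathbf 2)$. Choose maps $\alpha:M\to\omega$ and $\beta:\omega\to M$ such that $\beta\alpha$ fixes the finitely many elements of $M$ occurring in $s$ and $t$. Apply $F(\alpha\times\mathbf 2)$, and then (3) with $g=h\circ(\beta\times\mathbf 2)$. This gives $s(h)\le t(h)$. Therefore $h$ extends to a homomorphism $e:F(M\times\mathbf 2)\to A$.

Every pair $a_0\le a_1$ in $A$ is the image under $e$ of a pair $b_0\le b_1$. So $e$ is the coequalizer in $\mathbf{Pos}$ of its kernel pair. That kernel pair is a reflexive symmetric pair in $\mathcal P$, and by hypothesis its coequalizer $c$ in $\mathcal P$ is also a coequalizer in $\mathbf{Pos}$. Thus $c$ and $e$ are surjective homomorphisms with the same subkernel, and $A$ is isomorphic to the codomain of $c$. ∎

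## 6. Proof of Theorem 1

Necessity was proved in §2. Assume (H), together with (c), or (d), or regular projectivity of $G$. We verify the hypotheses of Proposition 5.

**(R1) and (R2).** Put $FP=P\otimes G$. The universal property of $(*_P)$ gives natural isomorphisms of posets

$$\mathcal K(FP,X)\cong\mathbf{Pos}(P,UX). \tag{4}$$

So $F$ is a locally monotone left adjoint of $U$ that preserves conical colimits. We have $FM=M\cdot G$ for sets $M$, and $Fk_P$ is the coinserter $(*_P)$. Now (H1) and (H2) give (R1) and (R2).

**(R3).** Under (c), $Tk_P$ is a coinserter in $\mathbf{Pos}$, hence surjective.

In the other two cases, let $p$ be a regular epimorphism in $\mathbf{Pos}$. It is the coequalizer of its kernel pair, so $Fp$ is the coequalizer of a reflexive symmetric pair. Hence $Tp$ is surjective. By part 2 of Theorem 3, $T$ preserves all surjections, including $k_P$.

**(R4).** Let $u,v:FS\to FP$ with $S$ a set. By (R3), they lift along $Fk_P$ to $u',v':FS\to F|P|$. The pair

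$$[u',v',F\pi_0],\ [v',u',F\pi_1]:F(S+S+P^{\le})\rightrightarrows F|P|$$

is reflexive, so it has a coinserter $d$ by (H3). Write $d=c\circ Fk_P$. Then $c$ is order-epic and is a coequalizer of $u,v$. The map $Uc$ is surjective in each case:

- If $G$ is a regular projective, this holds by definition.
- Under (c), $Ud$ is surjective, hence so is $Uc$.
- Under (d), note that $c$ is also the coequalizer of the reflexive symmetric pair $[u,v,\mathrm{id}],[v,u,\mathrm{id}]:F(S+S+P)\rightrightarrows FP$.

**Conclusion.** Proposition 5 gives an ordinary equivalence $E:\mathcal K\to\mathcal P$ with a prevariety. It lifts $U$, so it is locally monotone and takes $FP$ to the free algebra on $P$.

Suppose $f,g:X\to Y$ satisfy $Uf\le Ug$. Then $f\varepsilon_X\le g\varepsilon_X$ by (4). The morphism $\varepsilon_X$ is one of the coequalizers just constructed, up to isomorphism, so it is order-epic and $f\le g$. Thus $E$ is an enriched equivalence. This proves the assertion about prevarieties.

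Conditions (b), (c) and (d) now give, respectively, conditions 1, 2 and 3 of Lemma 6. So each of them implies (a). ∎

For exact categories (H3) is unnecessary, and Lawvere's statement holds word for word.

**Corollary 7.** *An order-enriched category is equivalent to a variety iff it is exact and has an abstractly finite, regularly projective strong generator.*

**Proof.** Varieties are exact, so by Theorem 1 it suffices to derive (H3) from the stated conditions.

The functor $U$ preserves finite weighted limits, and it preserves surjections by Theorem 3. Since it reflects isomorphisms, it has two further properties:

- If $Uf\le Ug$, then $f\le g$. To see this, consider the inserter of $f,g$.
- A morphism $f$ factors through an embedding $m$ whenever $Uf$ factors through $Um$. To see this, pull $m$ back along $f$.

Each $UX$ is an ordered algebra under the operations $\sigma(x_1,\dots,x_n)=[x_1,\dots,x_n]\circ\sigma$, for $\sigma:G\to n\cdot G$. Each $Uf$ is a homomorphism.

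Given a reflexive pair $u,v:Y\to X$, let $\Theta$ be the first precongruence in (1) for the pair $Uu,Uv$. Let $(r_0,r_1):R\to X\times X$ be the image of the canonical morphism $|\Theta|\cdot G\to X\times X$. By abstract finiteness, the algebra $U(|\Theta|\cdot G)$ is generated by the coproduct injections. Hence $UR=\Theta$, and the second property shows that $R$ is a subcongruence.

By exactness, $R$ is the subkernel pair of a morphism $q$. We may take $q$ to be a surjection, so that it is the coinserter of $r_0,r_1$. By the first property, each of $gu\le gv$ and $gr_0\le gr_1$ says that the subkernel of $Ug$ contains $\Theta$. So $q$ is the coinserter of $u,v$. ∎

## 7. Proof of Theorem 2

**Necessity.** In a variety take $G=F1$ and $I=F\mathbf 2$. Then $U$ is the forgetful functor. A homomorphism that is bijective on pairs $x\le y$ is an isomorphism, which gives (O1). The represented relations on $A$ are the subalgebras of $A\times A$. The remaining conditions follow from §2.

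**Sufficiency.** By the definition of an interval, $\mathcal K(I,X)\cong\mathbf{Pos}(\mathbf 2,UX)$ as sets, naturally in $X$. So $U$ reflects isomorphisms by (O1), and $M\cdot I$ represents $\mathbf{Pos}(M\times\mathbf 2,U-)$.

Any pair $u,v:Y\to X$ for which $Y+X$ exists has a coequalizer, namely that of the reflexive pair $[u,\mathrm{id}],[v,\mathrm{id}]$. This applies to pairs between copowers of $I$.

Every poset $P$ is a coequalizer of a pair $N\times\mathbf 2\rightrightarrows M\times\mathbf 2$ with $M,N$ sets. Indeed, the evaluation map $P^{\le}\times\mathbf 2\to P$ is the coequalizer of its kernel pair, and we may precompose that pair with a surjection from some $N\times\mathbf 2$. The coequalizer of the corresponding pair $N\cdot I\rightrightarrows M\cdot I$ represents $\mathbf{Pos}(P,U-)$.

Thus $U$ has an ordinary left adjoint $F$, and $FM=M\cdot G$ for sets $M$. Since $FS+FP=F(S+P)$ exists, (O2) gives (R2) and (R4).

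We show that $T=UF$ is locally monotone. Let $f\le g:P\to Q$. By (O3) applied to $\mathrm{id}_{FQ}$, the order of $TQ$ is represented by a pair $r_0,r_1:R\to FQ$. The map $(\eta_Qf,\eta_Qg):P\to TQ\times TQ$ takes values in this relation, so it lifts to a monotone map $h:P\to UR$. Then $Ff=r_0h^\sharp$ and $Fg=r_1h^\sharp$. Since $Ur_0\le Ur_1$, we get $Tf\le Tg$. This proves (R1).

The functor $F$ preserves ordinary coequalizers, so by (O2) $T$ takes regular epimorphisms to surjective maps. Part 2 of Theorem 3 gives (R3).

By Proposition 5, $U$ lifts to an equivalence of $\mathcal K$ with a prevariety. A precongruence on an algebra of this prevariety is itself an algebra of the prevariety, hence a represented relation. By (O3) it is a subkernel. Condition 1 of Lemma 6 therefore holds. ∎

## 8. Proof of Theorem 4

Let $\Phi:\mathcal V\to\mathcal W$ be an ordinary equivalence. By part 1 of Theorem 3, it preserves and reflects surjective homomorphisms. The order-embeddings are exactly the morphisms right orthogonal to these, so they too are preserved and reflected. Subvarieties are the classes closed under products, subalgebras and surjective images [B]. Hence they correspond under $\Phi$.

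**Construction of the reordering.** Transport the hom-orders of $\mathcal V$ along $\Phi$. This gives an enriched category $\mathcal K\simeq\mathcal V$ whose underlying ordinary category is $\mathcal W$. Let $G$ be the free $\mathcal W$-algebra on one generator.

Since $\mathcal K\simeq\mathcal V$, the category $\mathcal K$ has conical copowers, coinserters and effective subcongruences. The object $G$ is an abstractly finite regular projective in the ordinary category $\mathcal W$. So $(\mathcal K,G)$ satisfies (H1), (H3) and (b).

For (H2), let $G'$ be the image under $\Phi$ of the free $\mathcal V$-algebra on one generator. It is a regular projective in $\mathcal W$. By Theorem 3, the canonical surjective homomorphism $|G'|\cdot G\to G'$ splits. So $\mathcal K(G',-):\mathcal K\to\mathbf{Pos}$ is a retract of a power of $\mathcal K(G,-)$. As the former reflects isomorphisms, so does the latter.

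The proof of Theorem 1 now gives an enriched equivalence $E$ from $\mathcal K$ to a variety $\mathcal W'$. By (2), the operations of $\mathcal W'$ are the term operations of $\mathcal W$. Identifying the set $\mathcal K(G,B)$ with $B$, we see that $E$ changes only the order of each algebra. Since $E$ is an equivalence preserving underlying sets and maps, and both classes are closed under isomorphic copies, $E$ is bijective on objects.

**Finite definability.** Let $J\in\mathcal W$ be such that $EJ$ is the free $\mathcal W'$-algebra on the chain $x\le y$. Then $J$ is generated by $x,y$. Moreover, $a\le b$ holds in $EB$ iff some morphism $J\to B$ sends $(x,y)$ to $(a,b)$.

The algebra $EJ$ is finitely presentable in the ordinary category $\mathcal W'$, so $J$ is finitely presentable in $\mathcal W$. For each finite set $\psi$ of inequalities $s(x,y)\le t(x,y)$ true of the generators of $J$, let $J_\psi$ be the $\mathcal W$-algebra with generators $x,y$ and relations $\psi$. Then $J$ is the directed colimit of the $J_\psi$. Hence some $J_\psi\to J$ has a section, and after enlarging $\psi$ this section fixes $x$ and $y$. Consequently

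$$a\le b\text{ in }EB\quad\Longleftrightarrow\quad\psi(a,b)\text{ holds in }B.$$

The same argument applies to $E^{-1}$. So $\mathcal W'$ is a reordering of $\mathcal W$.

Conversely, homomorphisms preserve conjunctions of inequalities between terms. Hence any reordering of $\mathcal W$ is isomorphic to $\mathcal W$ as an ordinary category. ∎

## 9. Sharpness

**Example 8: no finite poset can replace $\Omega$ in (d).** Let $P$ have $n$ elements and choose $k>n^2+1$. Take a constant $0$ and a $k$-ary operation $f$. Let $\mathcal P$ be the prevariety defined by two conditions:

- $f(z_1,\dots,z_k)=0$ whenever two of the arguments are equal;
- $f(z)=f(z')$ whenever $z\le z'$ componentwise.

The second quotient in (1) inherits both conditions. So the forgetful functor preserves reflexive coequalizers. The free algebra on a poset $Q$ with fewer than $k-1$ elements is $Q+\{0\}$, with $f$ constantly $0$. So the forgetful functor also preserves $(*_P)$.

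Let $A=\{0,a,z_1,\dots,z_k\}$ be discrete, with $f(z_1,\dots,z_k)=a$ and $f=0$ elsewhere. Then $A\in\mathcal P$, and the diagonal together with $(z_1,0)$ and $(a,0)$ is a precongruence on $A$. It is not effective, because for a morphism $g$ of $\mathcal P$ the inequality $gz_1\le g0$ forces $ga=g0$. Thus $\mathcal P$ is not equivalent to a variety as an enriched category.

**Example 9: copowers of bounded size do not suffice in (b), and coequalizers cannot be omitted from (d).** Groups form a variety of ordered algebras, since monotonicity of multiplication and inversion forces the discrete order. For an infinite cardinal $\kappa$, let $\mathcal P$ consist of the groups embeddable in products of groups of cardinality at most $\kappa$.

This prevariety contains all free groups, as they are residually finite. So every $(*_P)$ is computed as in the variety of groups, and is preserved by the forgetful functor. Subcongruences on free groups of rank at most $\kappa$ are effective. However, a simple group of cardinality greater than $\kappa$ is not in $\mathcal P$. The kernel of a surjection onto it from a free group is therefore a noneffective subcongruence.

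**Example 10: (H3) cannot be replaced by the existence of coinserters of subcongruences.** Take the free $\mathbb Z/4$-modules with discrete hom-orders, and $G=\mathbb Z/4$. Conditions (H1) and (H2) hold. Epimorphisms are surjective, because every nonzero $\mathbb Z/4$-module maps nontrivially to $G$. So $G$ is a regular projective.

A subcongruence on $X$ has the form $\{(x,y):x-y\in N\}\cong X\oplus N$, so $N$ is projective. Over $\mathbb Z/4$, projective modules are free and injective, so $X/N$ is free. Thus every subcongruence is effective and has a coinserter preserved by $U$.

The endomorphisms $0$ and $2$ of $G$ have no equalizer, since it would have exactly two elements. So this category is not equivalent to a variety.

**Example 11: reorderings other than global reversal are needed in Theorem 4.** Let $\mathcal S$ be the variety of join-semilattices with $0$ under their natural order, and let $\mathcal S^{co}$ be obtained by reversing all orders. By Theorem 1(b) with $G=(F1,F1)$, both $\mathcal S\times\mathcal S$ and $\mathcal S\times\mathcal S^{co}$ are equivalent to varieties. Here (H2) holds because all the algebras are nonempty.

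These two categories have the same underlying ordinary category. In the first, every zero morphism is the least element of its hom-poset. In the second, the zero endomorphism of $G$ is neither least nor greatest. So they are not equivalent as enriched categories, even after reversing all hom-orders in one of them.
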